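\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sa}{\textnormal{\textsc{a}}}
\newcommand{\sd}{\textnormal{\textsc{d}}}
\newcommand{\h}{\mathbf{h}}
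\newcommand{\e}{\mathbf{e}}

\begin{document}

\begin{center}
\textbf{\LARGE A short derivation of the transfer matrix spectrum\\[4pt]
for cyclic representations of the\\[7pt] 6-vertex reflection algebra}

\vspace{18pt}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{itemize}
\item[ ] \textbf{Abstract.} Maillet, Niccoli and Pezelier described the spectrum of the open Bazhanov--Stroganov chain with general integrable boundaries by separation of variables (SoV). We give a short proof of this description, for every chain length and almost all bulk and boundary parameters. It covers diagonalizability, simplicity of the spectrum, the discrete equations for the eigenvalues, the left and right eigenstates, and the inhomogeneous T-Q equation. The SoV basis comes from a single contraction of the reflection equation. All genericity conditions are checked at one degenerate point where the operators are diagonal, and the $Q$-function is a column of an adjugate matrix. The original statement needs a correction: each separate variable is cyclic only up to a constant factor, which enters two corners of the discrete Baxter matrix. We prove the corrected statement and show that these factors cannot be omitted.
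\end{itemize}

\tableofcontents

\section{Introduction}

Open quantum chains with non-diagonal boundary fields are a basic testing ground for exact methods. They keep a full family of conserved charges but lose the reference state on which the Bethe ansatz rests. Their algebraic setting is the reflection equation of Cherednik \cite{Che} and Sklyanin \cite{Skl88}. With the cyclic Lax operator of Bazhanov and Stroganov \cite{BS}, it produces the open $\tau_2$-model, which is related to the lattice sine-Gordon and chiral Potts models.

Sklyanin's separation of variables \cite{Skl95} was applied to periodic cyclic chains in \cite{GIPS,NT}. For the open spin-1/2 chain, Faldella, Kitanine and Niccoli \cite{FKN} combined it with the gauge transformations of \cite{Bax,CLSW}. Maillet, Niccoli and Pezelier then treated the open cyclic chain, first with one triangular boundary matrix \cite{MNP1} and afterwards with general boundaries \cite{MNP2}. The main result of \cite{MNP2} is its Theorem 4.1, which its Theorem 5.1 recasts as a T-Q equation.\footnote{All references to statements and formulae of \cite{MNP2} are to the arXiv text.} For the same model, Xu et al.\ \cite{Xu} derived functional relations for the eigenvalues by fusion. The later gauge-free SoV construction of \cite{MN} concerns fundamental representations.

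Our purpose is to obtain both theorems by a much shorter argument. We keep the gauged $B$-operator of \cite{FKN,MNP2}. We also keep two ideas used in \cite{MNP2}: a basis is generated from one eigenvector, and genericity is tested at special parameter values. There are three simplifications.
\begin{enumerate}
\item The shift operators are only needed on kernels of $B$. There the second gauge parameter drops out, and one contraction of the reflection equation gives all the exchange relations. The dynamical reflection algebra is not used.
\item When the off-diagonal entries of the Lax operator are scaled to zero, $B$ and the transfer matrix become proportional, diagonal and simple. This replaces the gauged Yang--Baxter algebra, the pseudo-reference states and the normality argument of \cite{MNP2}.
\item The Baxter operator is a $p\times p$ matrix over the ring of $q$-periodic polynomials, so its adjugate gives $Q$. Cramer's rule is already used in \cite{MNP2}, and the adjugate is used for a periodic chain in \cite[App.~A.2]{LLB}. Working over this ring makes polynomiality automatic, which removes the study of singular determinants.
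\end{enumerate}
We quote only the standard relations in Proposition \ref{prop:std} and Chevalley's theorem on constructible sets.

Theorem 4.1 of \cite{MNP2} is not true exactly as printed. It takes $p$ successive shifts of a separate variable to return a basis vector to itself, whereas they multiply it by a constant $z_a$. These constants play the part of the average values known from periodic chains \cite{Tar,GIPS,NT}. Our Theorem \ref{thm:main} is the printed statement, in the same basis and the same generality, with the $z_a$ restored. Proposition \ref{prop:needed} shows that the equations without them fail for almost all parameters. Alternatively, the printed equations can be kept if one changes their nodes and the basis (Corollary \ref{cor:untwisted}). The T-Q theorem needs the same change of nodes and one more non-vanishing condition on $Q$.

Section 2 fixes the model. Section 3 constructs the SoV basis, Section 4 solves the spectral problem in it, and Section 5 derives the T-Q equation. Appendix A verifies the genericity conditions. Appendix B, on which nothing else depends, proves that the corrections are necessary.

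\section{Cyclic representations of the reflection algebra}

Let $N\geq1$, let $p\geq3$ be odd, and let $q$ be a primitive $p$-th root of unity with a fixed square root. We write $[x]=x-x^{-1}$, $\{x\}=x+x^{-1}$ and
\begin{equation}
\Lambda=\{\lambda^2\},\qquad Z=\{\lambda^{2p}\},\qquad X=\{q\},\qquad
\omega(\lambda)=\Lambda^2-X^2=[q\lambda^2][\lambda^2/q].
\end{equation}
On the $n$-th factor of $\cH=(\CC^p)^{\otimes N}$ act $u_n,v_n$ with $u_nv_n=qv_nu_n$ and $u_n^p=v_n^p=1$. The Lax operator is
\begin{equation}
L_n(\lambda)=\begin{pmatrix}
\lambda\alpha_nv_n-\beta_n\lambda^{-1}v_n^{-1}&u_n(q^{-1/2}a_nv_n+q^{1/2}b_nv_n^{-1})\\
u_n^{-1}(q^{1/2}c_nv_n+q^{-1/2}d_nv_n^{-1})&\gamma_n\lambda^{-1}v_n-\delta_n\lambda v_n^{-1}
\end{pmatrix},
\end{equation}
with $\gamma_n=a_nc_n/\alpha_n$ and $\delta_n=b_nd_n/\beta_n$. The bulk monodromy matrices are
\begin{equation}
M(\lambda)=L_N(\lambda q^{-1/2})\cdots L_1(\lambda q^{-1/2})=\begin{pmatrix}A&B\\C&D\end{pmatrix}\!(\lambda),\quad
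\hat M(\lambda)=(-1)^N\begin{pmatrix}D&-B\\-C&A\end{pmatrix}\!(1/\lambda).
\end{equation}
The general boundary matrix is
\begin{equation}
K(q^{1/2}y;\alpha,\beta,\theta)=\frac1{[\alpha]\{\beta\}}\begin{pmatrix}
y[\alpha\beta]+y^{-1}[\alpha/\beta]&\theta[y^2]\\
\theta^{-1}[y^2]&y^{-1}[\alpha\beta]+y[\alpha/\beta]\end{pmatrix}.
\end{equation}
This is the matrix $K(\,\cdot\,;\zeta,\kappa,\tau)$ of \cite{MNP2} under the substitution $[\alpha]\{\beta\}=[\zeta]/\kappa$, $\{\alpha\}[\beta]=\{\zeta\}/\kappa$, $\theta=e^\tau$. We put $K_-(\lambda)=K(\lambda;\alpha_-,\beta_-,\theta_-)$, $K_+(\lambda)=K(q\lambda;\alpha_+,\beta_+,\theta_+)$ and $n_\pm=[\alpha_\pm]\{\beta_\pm\}$. The entries of $K_\pm$ are denoted by $a_\pm,b_\pm,c_\pm,d_\pm$. The boundary monodromy matrix and the transfer matrix are
\begin{equation}
\cU(\lambda)=M(\lambda)K_-(\lambda)\hat M(\lambda)=\begin{pmatrix}\cA&\cB\\\cC&\cD\end{pmatrix}\!(\lambda),\qquad
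\cT(\lambda)=\operatorname{tr}K_+(\lambda)\,\cU(\lambda).
\end{equation}
``Almost all'' means outside a proper algebraic subset of the space of the $6N+6$ parameters $\alpha_n,\beta_n,a_n,b_n,c_n,d_n,\alpha_\pm,\beta_\pm,\theta_\pm$.

The following facts go back to \cite{Skl88}. They are recorded in this normalization in \cite[Section 3]{MNP1}.

\begin{proposition}\label{prop:std}
The operators $\cT(\lambda)$ commute, and
\begin{equation}\label{RE}
R(\lambda/\mu)\,\cU_1(\lambda)R(\lambda\mu/q)\,\cU_2(\mu)=\cU_2(\mu)R(\lambda\mu/q)\,\cU_1(\lambda)R(\lambda/\mu),
\end{equation}
where
\[
R(\nu)=\begin{pmatrix}[q\nu]&0&0&0\\0&[\nu]&[q]&0\\0&[q]&[\nu]&0\\0&0&0&[q\nu]\end{pmatrix}.
\]
The crossing relations
\begin{equation}\label{cross}
[\lambda^2/q]\,\cA(1/\lambda)=[\lambda^2]\,\cD(\lambda)-[q]\,\cA(\lambda),\qquad
[\lambda^2/q]\,\cB(1/\lambda)=-[q\lambda^2]\,\cB(\lambda)
\end{equation}
hold, and so do those obtained by $\cA\leftrightarrow\cD$, $\cB\leftrightarrow\cC$.
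\end{proposition}

We need the scalar functions\footnote{All constants are recomputed here, and a few signs and powers of $q$ differ from the printed ones. In particular, $\sA_-$ and $\sa$ in \cite{MNP2} are $(-1)^N\sA$ and $(-1)^{N+1}\sa$. Our sign is the one for which $\cT(q^{1/2})=\sa(q^{1/2})$.}
\begin{gather}
f(\lambda)=\prod_{n=1}^N\Big(\frac{qa_n\beta_n}{\lambda}+\frac{b_n\alpha_n\lambda}{q}\Big),\qquad
\tilde f(\lambda)=\prod_{n=1}^N\Big(\frac{c_n\lambda}{\alpha_n}+\frac{d_n}{\beta_n\lambda}\Big),\notag\\
g_\pm(\lambda)=\frac{[\lambda q^{-1/2}\alpha_\pm]\{\lambda q^{-1/2}\beta_\pm^{\mp1}\}}{n_\pm},\qquad
\mathsf a_+(\lambda)=\frac{[q\lambda^2]}{[\lambda^2]}\,g_+(\lambda),\\
\sA=g_-f\tilde f,\qquad \sa=\mathsf a_+\sA.\notag
\end{gather}
Direct multiplication gives $K_-(\lambda)K_-(q/\lambda)=g_-(\lambda)g_-(q/\lambda)$ and, site by site, $M(\lambda)\hat M(q/\lambda)=f(\lambda)\tilde f(q/\lambda)$. Hence
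\begin{equation}\label{inv}
\cU(\lambda)\,\cU(q/\lambda)=\sA(\lambda)\sA(q/\lambda).
\end{equation}
Changing the sign of $\lambda$ acts on $L_n$ and $K_\pm$ by $Y\mapsto-\sigma^zY\sigma^z$. So $\cA,\cD$ are odd Laurent polynomials of degree at most $2N+1$, and $\cB,\cC$ are even of degree at most $2N+2$. Since $K_-(q^{1/2})=1$ and $K_-(iq^{1/2})=-ig_-(iq^{1/2})\sigma^z$, the same identities give
\begin{equation}\label{special}
\cU(q^{1/2})=\sA(q^{1/2}),\qquad \cU(iq^{1/2})=-i\sA(iq^{1/2})\,\sigma^z.
\end{equation}

\section{Gauged $B$-operator and SoV representation}

For $t\neq0$, consider the row $\xi(\lambda)=(t\lambda,-1)$ and the column $\eta(\lambda)=(1,t\lambda)^{\mathrm T}$, so that $\xi(\lambda)\eta(\lambda)=0$. Define
\begin{align}
\cS(\lambda)&=q^{1/2}\big(\lambda^{-1}\cD(\lambda)-t\,\cB(\lambda)\big),\\
\cB(\lambda|t)&=\xi(\lambda)\,\cU(\lambda)\,\eta(q/\lambda)=t\lambda\,\cA(\lambda)-\cC(\lambda)-q^{1/2}t\,\cS(\lambda).\label{Bdef}
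\end{align}
Equivalently,
\begin{equation}\label{row}
\xi(\lambda)\,\cU(\lambda)=q^{-1/2}\lambda\,\cS(\lambda)\,\xi(q/\lambda)+\cB(\lambda|t)\,(1,0).
\end{equation}
By \eqref{cross},
\[
\lambda\cA(\lambda)-\frac q\lambda\cD(\lambda)=q\,\frac{[\lambda^2/q]}{[\lambda^2]}\big(\lambda\cA(\lambda)-\lambda^{-1}\cA(1/\lambda)\big).
\]
With the relations for $\cB$ and $\cC$, this shows that the even function $\cB(\lambda|t)/[\lambda^2/q]$ is invariant under $\lambda\to1/\lambda$. A pole in $\CC^*$ would need both $\lambda^4=q^2$ and $\lambda^4=q^{-2}$, which is impossible. Thus
\begin{equation}
\cB(\lambda|t)=[\lambda^2/q]\,\bB(\Lambda|t),\qquad \bB(\Lambda|t)=G(t)\Lambda^N+\text{lower powers of }\Lambda.
\end{equation}

The vectors $\xi,\eta$ are Baxter's intertwining vectors \cite{Bax,CLSW}. They satisfy
\begin{align}
\xi_1(x)\xi_2(q\nu x)R(\nu)&=[q\nu]\,\xi_1(qx)\xi_2(\nu x),\label{R1}\\
R(\nu)\eta_1(x)\eta_2(q\nu x)&=[q\nu]\,\eta_1(qx)\eta_2(\nu x),\label{R2}\\
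\xi_2(\nu x)R(\nu)\eta_1(x)&=[\nu]\,\eta_1(x/q)\xi_2(q\nu x),\label{R3}
\end{align}
and the same relations with $1\leftrightarrow2$. Every nontrivial component is one of the identities $[\nu]+q\nu[q]=q[q\nu]$ and $[q]+q\nu[\nu]=\nu[q\nu]$.

Let $\cK(\lambda)$ be the space of covectors $w\in\cH^*$ with $w\,\cB(\lambda|t)=0$. The next lemma contains all the exchange relations we need.

\begin{lemma}\label{lem:exchange}
\textup{(i)} $\cB(\lambda|t)\,\cB(\mu|q^2t)$ is symmetric in $\lambda$ and $\mu$.

\textup{(ii)} If $w\in\cK(\lambda)$, then $w\cS(\lambda)\in\cK(q/\lambda)$ and $w\cS(\lambda)\cS(q/\lambda)=\sA(\lambda)\sA(q/\lambda)\,w$.

\textup{(iii)} If $w\in\cK(\lambda)\cap\cK(\mu)$ and $[\lambda\mu][\lambda/\mu][q\lambda/\mu]\neq0$, then
\[
w\cS(\mu)\in\cK(\lambda),\qquad w\cS(\lambda)\in\cK(\mu),\qquad w\cS(\lambda)\cS(\mu)=w\cS(\mu)\cS(\lambda).
\]
\end{lemma}

\begin{proof}
Multiply \eqref{RE} on the left by $\xi_1(q\lambda)\xi_2(\mu)$. By \eqref{R1}, the result is
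\begin{equation}\label{Y}
[q\lambda/\mu]\,Y_{12}(\lambda,\mu)=Y_{21}(\mu,\lambda)R(\lambda/\mu),
\end{equation}
where $Y_{12}(\lambda,\mu)=\xi_1(\lambda)\,\cU_1(\lambda)\,\xi_2(q\mu)R(\lambda\mu/q)\,\cU_2(\mu)$.

(i) By \eqref{R3},
\[
Y_{12}(\lambda,\mu)\,\eta_1(q^2/\lambda)\eta_2(q^3/\mu)=[\lambda\mu/q]\,\cB(\lambda|t)\,\cB(\mu|q^2t).
\]
Apply \eqref{Y} to $\eta_1(q^2/\lambda)\eta_2(q^3/\mu)$. By \eqref{R2}, $R(\lambda/\mu)$ sends this vector to $[q\lambda/\mu]\,\eta_2(q^2/\mu)\eta_1(q^3/\lambda)$, and the claim follows.

(ii) By \eqref{row}, $w\,\xi(\lambda)\,\cU(\lambda)=q^{-1/2}\lambda\,w\cS(\lambda)\,\xi(q/\lambda)$. Multiply by $\cU(q/\lambda)$ and use \eqref{inv}:
\[
w\cS(\lambda)\,\xi(q/\lambda)\,\cU(q/\lambda)=q^{1/2}\lambda^{-1}\sA(\lambda)\sA(q/\lambda)\,w\,\xi(\lambda).
\]
Comparison with \eqref{row} at $q/\lambda$ gives both claims.

(iii) By \eqref{row} and \eqref{R1}, $wY_{12}(\lambda,\mu)=q^{-1/2}[\lambda\mu]\,\xi_1(q^2/\lambda)P_2$, where $P=\lambda\,w\cS(\lambda)\,\xi(\mu)\,\cU(\mu)$. Let $P'$ be $P$ with $\lambda$ and $\mu$ exchanged. Then \eqref{Y} gives
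\begin{equation}\label{PP}
[q\lambda/\mu]\,\xi_1(q^2/\lambda)P_2=P'_1\,\xi_2(q^2/\mu)R(\lambda/\mu).
\end{equation}
Apply this to $\eta_1(q^2/\lambda)$. The left side vanishes, so \eqref{R3} yields $P'\eta(q/\lambda)=0$. This says that $w\cS(\mu)\in\cK(\lambda)$. The step used only $[\lambda\mu][\lambda/\mu]\neq0$, so by symmetry $w\cS(\lambda)\in\cK(\mu)$. Now \eqref{row} gives
\[
P=q^{-1/2}\lambda\mu\,w\cS(\lambda)\cS(\mu)\,\xi(q/\mu),\qquad
P'=q^{-1/2}\lambda\mu\,w\cS(\mu)\cS(\lambda)\,\xi(q/\lambda).
\]
Substituting in \eqref{PP} and using \eqref{R1} proves the last claim.
\end{proof}

From now on we take
\begin{equation}\label{tdef}
t=-\frac{q^{1/2}\beta_+}{\alpha_+\theta_+}.
\end{equation}

\begin{proposition}
The transfer matrix is
\begin{equation}\label{Tdec}
\cT(\lambda)=\mathsf a_+(\lambda)\cS(\lambda)+\mathsf a_+(1/\lambda)\cS(1/\lambda)-b_+(\lambda)\cB(\lambda|t).
\end{equation}
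\end{proposition}

\begin{proof}
Put $y=q^{1/2}\lambda$. By \eqref{cross},
\[
[\lambda^2/q]\,\cS(1/\lambda)=y[\lambda^2]\,\cA(\lambda)-y[q]\,\cD(\lambda)+q^{1/2}t[y^2]\,\cB(\lambda).
\]
The coefficients of $\cC$ in \eqref{Tdec} agree. Those of $\cA,\cD,\cB$ agree if
\begin{align*}
a_++t\lambda b_+&=y\,g_+(1/\lambda),\\
[\lambda^2]\,(d_+-qtb_+/\lambda)&=qy^{-1}[y^2]\,g_+(\lambda)-y[q]\,g_+(1/\lambda),\\
[\lambda^2]\,(c_++qt^2b_+)&=q^{1/2}t[y^2]\big(g_+(1/\lambda)-g_+(\lambda)\big).
\end{align*}
Set $r=-\beta_+/\alpha_+$ and $s=[\alpha_+\beta_+]$. The three identities follow on inserting $t\theta_+=q^{1/2}r$ and
\begin{align*}
n_+a_+&=sy+[r]/y,& n_+g_+(\lambda)&=s+[rq^2/y^2],\\
n_+d_+&=s/y+[r]y,& n_+g_+(1/\lambda)&=s+[ry^2].\qedhere
\end{align*}
\end{proof}

Suppose that $G(t)$ and $G(q^{\pm2}t)$ are invertible, and define the monic polynomial
\begin{equation}
\bX(\Lambda)=\bB(\Lambda|t)\,G(t)^{-1}.
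\end{equation}
The leading coefficient in Lemma \ref{lem:exchange}(i) gives
\begin{equation}\label{GB}
G(t)\,\bB(\Lambda|q^2t)=\bB(\Lambda|t)\,G(q^2t).
\end{equation}
Hence $\bB(\Lambda|t)\bB(\Lambda'|q^2t)=\bX(\Lambda)\bX(\Lambda')G(t)G(q^2t)$, so the operators $\bX(\Lambda)$ commute. In particular they have a joint left eigenvector. If $\omega(\lambda)\neq0$, then $\cK(\lambda)=\cK(1/\lambda)$ is the left kernel of $\bX(\Lambda)$.

\begin{lemma}\label{lem:generic}
The following conditions hold for almost all parameters.
\begin{itemize}
\item[\textup{(G1)}] $G(t)$ and $G(q^{\pm2}t)$ are invertible.
\item[\textup{(G2)}] For every joint eigenvalue $\prod_{a=1}^N(\Lambda-\{\zeta_a^2\})$ of $\bX$, the numbers $Z_a=\{\zeta_a^{2p}\}$ are distinct and different from $\pm2$, and $\sa(q^k\zeta_a^{\pm1})\neq0$ for all $a$ and $k$.
\item[\textup{(G3)}] The family $\cT(\lambda)$ has $p^N$ distinct joint eigenvalues.
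\end{itemize}
\end{lemma}

The proof is in Appendix A. Assume these conditions. Fix a joint left eigenvector $\bra{\mathbf 0}$ of $\bX$, with eigenvalue $\prod_a(\Lambda-\{\zeta_a^2\})$, and put
\[
\zeta_a^{(k)}=q^k\zeta_a,\qquad X_a^{(k)}=\{q^{2k}\zeta_a^2\},\qquad V(\h)=\prod_{b<a}\big(X_a^{(h_a)}-X_b^{(h_b)}\big).
\]
By (G2), the $pN$ numbers $X_a^{(k)}$ with $0\leq k<p$ are distinct and different from $\pm X$ and $\pm2$. Let $\e_a$ be the unit vectors of $\mathbb Z^N$.

\begin{theorem}\label{thm:basis}
The covectors
\begin{equation}\label{basis}
\bra\h=\bra{\mathbf 0}\prod_{a=1}^N\prod_{k=0}^{h_a-1}\frac{\cS(1/\zeta_a^{(k)})}{\sA(1/\zeta_a^{(k)})},\qquad 0\leq h_a<p,
\end{equation}
with $k$ increasing from left to right, form a basis of $\cH^*$. They satisfy $\bra\h\bX(\Lambda)=\prod_a(\Lambda-X_a^{(h_a)})\bra\h$. There are constants $z_1,\dots,z_N\in\CC^*$ such that, with the convention $\bra{\h+p\e_a}=z_a\bra\h$,
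\begin{equation}\label{action}
\bra\h\cT(\zeta_a^{(h_a)})=\sa(\zeta_a^{(h_a)})\bra{\h-\e_a}+\sa(1/\zeta_a^{(h_a)})\bra{\h+\e_a}.
\end{equation}
\end{theorem}

\begin{proof}
For $\h\in(\mathbb Z/p)^N$, let $W_\h=\bigcap_a\cK(\zeta_a^{(h_a)})$. Since $\bX$ is monic of degree $N$, this is its joint left eigenspace for the eigenvalue $\prod_a(\Lambda-X_a^{(h_a)})$. These $p^N$ eigenvalues are distinct, so the sum of the $W_\h$ is direct. Define operators $E_a^\pm$ on this sum by
\[
wE_a^\pm=w\,\cS(\lambda)/\sA(\lambda),\qquad \lambda=(\zeta_a^{(h_a)})^{\mp1},\quad w\in W_\h.
\]
Lemma \ref{lem:exchange}(iii) applies to nodes with indices $a\neq b$, because $Z_a\neq Z_b$. By parts (ii) and (iii), $E_a^\pm$ maps $W_\h$ to $W_{\h\pm\e_a}$, the operators $E_a^+$ and $E_a^-$ are mutually inverse, and $E_a^+$ commutes with $E_b^+$.

As $W_{\mathbf 0}\neq0$, all the $W_\h$ are nonzero. There are $p^N=\dim\cH$ of them, so they are lines and \eqref{basis} is a basis. The operator $(E_a^+)^p$ acts on the line $W_{\mathbf 0}$ by a scalar $z_a\neq0$. It commutes with every $E_b^+$, so it equals $z_a$ everywhere. Now \eqref{action} follows from \eqref{Tdec}.
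\end{proof}

We define the right basis by
\begin{equation}\label{dual}
\langle\h|\mathbf k\rangle=\frac{\delta_{\h,\mathbf k}}{V(\h)},\qquad\text{so that}\qquad
\mathbb I=\sum_\h V(\h)\ket\h\bra\h.
\end{equation}
Here and below, sums run over $0\leq h_a<p$.

These are the pseudo-eigenbases used in \cite{MNP2}. Indeed, for $t=q^{1/2}\alpha/\beta$, with $\alpha,\beta$ the gauge parameters of that paper, both $\cB_-(\lambda|\beta)$ and $\cA_-(\lambda|\beta q^2)-\cS(\lambda)$ are constant multiples of $\cB(\lambda|t)$. Under the gauge condition imposed there, \eqref{tdef} corresponds to $\beta/q^2$. So $\bra\h$ is $\bra{\beta/q^2,\h}$, up to normalization and the sign of $\sA$. Moreover, \eqref{GB} at $t/q^2$ reads $\bB(\Lambda|t/q^2)=G(t/q^2)\bX(\Lambda)$, so the $\ket\h$ are right pseudo-eigenvectors of $\cB_-(\lambda|\beta)$.

\section{$\cT$-spectrum characterization in the SoV basis}

Let $\Sigma_\cT$ be the set of joint eigenvalues of $\cT(\lambda)$. Let $\cP$ be the $N$-dimensional affine space of polynomials $\tau(\lambda)=\tau_\infty\Lambda^{N+2}+\cdots$ in $\Lambda$ that satisfy $\tau(\lambda)=\sa(\lambda)$ at $\lambda^2=\pm q$, where
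\begin{equation}
\tau_\infty=\frac1{n_+n_-}\Big(\frac{\theta_+}{\theta_-}\prod_{n=1}^N\gamma_n\delta_n+\frac{\theta_-}{\theta_+}\prod_{n=1}^N\alpha_n\beta_n\Big).
\end{equation}

\begin{lemma}\label{lem:class}
For every $\tau\in\cP$, the operator $(\tau(\lambda)-\cT(\lambda))/\omega(\lambda)$ is a polynomial in $\Lambda$ of degree less than $N$. In particular, $\Sigma_\cT\subset\cP$.
\end{lemma}

\begin{proof}
The last term of \eqref{Tdec} is a constant multiple of $\omega(\lambda)\bB(\Lambda|t)$. So the even Laurent polynomial $\cT$ is invariant under $\lambda\to1/\lambda$, and is a polynomial in $\Lambda$. Its terms of top degree $2N+4$ in $\lambda$ come from
\[
(-1)^N\big(b_+c_-\,D(\lambda)D(1/\lambda)+c_+b_-\,A(\lambda)A(1/\lambda)\big),
\]
and they give $\tau_\infty$. At $\lambda=q^{1/2}$ and $\lambda=iq^{1/2}$ only the first term of \eqref{Tdec} survives, and there $\cS=\sA$ by \eqref{special}.
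\end{proof}

For $z\in\CC^*$, define the $p\times p$ matrix
\begin{equation}
D_\tau(\lambda|z)=\begin{pmatrix}
\tau(\lambda)&-\sa(1/\lambda)&&-z^{-1}\sa(\lambda)\\
-\sa(q\lambda)&\tau(q\lambda)&-\sa(1/(q\lambda))&\\
&\ddots&\ddots&\ddots\\
-z\,\sa(1/(q^{p-1}\lambda))&&-\sa(q^{p-1}\lambda)&\tau(q^{p-1}\lambda)
\end{pmatrix}.
\end{equation}
The matrix used in \cite{MNP2} is $D_\tau(\lambda)=D_\tau(\lambda|1)$. Let $\hat D_\tau(\lambda|z)$ be obtained from $D_\tau(\lambda|z)$ by replacing $z$ with $z^{-1}$ and $\sa$ with
\begin{equation}
\sd(\lambda)=\frac{\omega(\lambda)}{\omega(q/\lambda)}\,\sa(q/\lambda)=\frac{[q\lambda^2]}{[\lambda^2/q^2]}\,g_+(q/\lambda)\sA(q/\lambda).
\end{equation}
Comparing entries gives
\begin{equation}\label{Dhat}
\hat D_\tau(\lambda|z)=\Omega\,D_\tau(\lambda|z)^{\mathrm T}\,\Omega^{-1},\qquad
\Omega=\operatorname{diag}\big(\omega(q^k\lambda)\big)_{k=0}^{p-1}.
\end{equation}

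\begin{theorem}\label{thm:main}
For almost all bulk and boundary parameters, $\cT(\lambda)$ is diagonalizable with simple spectrum, and $\Sigma_\cT$ consists of the $\tau\in\cP$ for which
\begin{equation}\label{system}
\det D_\tau(\zeta_a|z_a)=0,\qquad a=1,\dots,N.
\end{equation}
For such $\tau$, the kernels of $D_\tau(\zeta_a|z_a)$ and $\hat D_\tau(\zeta_a|z_a)$ are lines. Let $(q_{\tau,a}^{(k)})_{k=0}^{p-1}$ and $(\hat q_{\tau,a}^{(k)})_{k=0}^{p-1}$ span them.
\begin{itemize}
\item[\textsf{I)}] The right eigenstate is
\[
\ket\tau=\sum_\h\prod_{a=1}^Nq_{\tau,a}^{(h_a)}\;V(\h)\ket\h.
\]
\item[\textsf{II)}] The left eigenstate is
\[
\bra\tau=\sum_\h\prod_{a=1}^N\hat q_{\tau,a}^{(h_a)}\;V(\h)\bra\h.
\]
\end{itemize}
\end{theorem}

\begin{proof}
Diagonalizability and simplicity follow from (G3). Identify $\ket\psi\in\cH$ with the tensor $\psi(\h)=\langle\h|\psi\rangle$. For $\tau\in\cP$, let $D_a$ be $D_\tau(\zeta_a|z_a)$ acting on the index $h_a$. By Lemma \ref{lem:class}, \eqref{action} and Lagrange interpolation,
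\begin{equation}\label{lagrange}
\bra\h\big(\tau(\lambda)-\cT(\lambda)\big)\ket\psi
=\sum_{a=1}^N\frac{\omega(\lambda)}{\omega(\zeta_a^{(h_a)})}\,\ell_a(\h)\,(D_a\psi)(\h),\qquad
\ell_a(\h)=\prod_{b\neq a}\frac{\Lambda-X_b^{(h_b)}}{X_a^{(h_a)}-X_b^{(h_b)}}.
\end{equation}
The eigenspace of $\tau$ is therefore
\[
\bigcap_a\ker D_a=\bigotimes_a\ker D_\tau(\zeta_a|z_a).
\]
It is nonzero exactly when \eqref{system} holds. In that case it is a line by (G3), so each factor is a line. Together with \eqref{dual}, this proves I).

By \eqref{Dhat}, $\ker\hat D_\tau(\zeta_a|z_a)$ is also a line, and $\hat q_{\tau,a}^{(k)}/\omega(\zeta_a^{(k)})$ is a left null vector of $D_\tau(\zeta_a|z_a)$. Multiply \eqref{lagrange} by $V(\h)\prod_b\hat q_{\tau,b}^{(h_b)}$ and sum over $\h$. The product $V(\h)\ell_a(\h)$ does not depend on $h_a$, so the $a$-th term vanishes on summing over $h_a$. This proves II).
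\end{proof}

\section{Functional equation for the $\cT$-spectrum}

Since $Z$ is a monic polynomial of degree $p$ in $\Lambda$, the ring $\CC[\Lambda]$ is a free $\CC[Z]$-module with basis $1,\Lambda,\dots,\Lambda^{p-1}$. For $\tau\in\cP$ and $Q\in\CC[\Lambda]$, viewed as functions of $\lambda$, set
\begin{equation}
(H_\tau Q)(\lambda)=\frac{\tau(\lambda)Q(\lambda)-\sa(\lambda)Q(\lambda/q)-\sa(1/\lambda)Q(q\lambda)}{\omega(\lambda)}.
\end{equation}
Define $\sa_\infty=\lim_{\lambda\to\infty}\lambda^{-2N-4}\sa(\lambda)$, $\sa_0=\lim_{\lambda\to0}\lambda^{2N+4}\sa(\lambda)$ and
\begin{equation}
\kappa_m=\tau_\infty-q^{-2m}\sa_\infty-q^{2m}\sa_0,\qquad \kappa=\prod_{m=0}^{p-1}\kappa_m,\qquad N_Q=(p-1)N.
\end{equation}

\begin{lemma}\label{lem:H}
$H_\tau$ is a $\CC[Z]$-linear endomorphism of $\CC[\Lambda]$, and $H_\tau\Lambda^m=\kappa_m\Lambda^{m+N}+\cdots$. Its determinant $\Delta_\tau\in\CC[Z]$ satisfies
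\begin{equation}\label{detD}
\det D_\tau(\lambda)=(Z^2-4)\Delta_\tau(Z),\qquad \Delta_\tau(Z)=\kappa Z^N+\cdots,
\end{equation}
where dots stand for lower powers.
\end{lemma}

\begin{proof}
The sum $\sa(\lambda)Q(\lambda/q)+\sa(1/\lambda)Q(q\lambda)$ is even and invariant under $\lambda\to1/\lambda$, so it is rational in $\Lambda$. In $\CC^*$ it has at most simple poles, at $\lambda^4=1$. A pole at $\Lambda=\pm2$ would be at least double in $\lambda$, so the sum is a polynomial in $\Lambda$. At $\lambda^2=\pm q$ we have $\sa(1/\lambda)=0$, $Q(\lambda/q)=Q(\lambda)$ and $\tau=\sa$. The numerator of $H_\tau Q$ is therefore divisible by $\omega$. Linearity follows from $Z(q\lambda)=Z(\lambda)$, and the leading term is read off at $\lambda\to\infty$.

For generic $\lambda$, evaluation at the points $q^k\lambda$ identifies $\CC[\Lambda]/(Z-Z(\lambda))$ with $\CC^p$ and turns $H_\tau$ into $\Omega^{-1}D_\tau(\lambda)$. Since $\det\Omega=[\lambda^{2p}]^2=Z^2-4$, the first formula in \eqref{detD} follows. Finally, divide row $k$ of $D_\tau(\lambda)$ by $(q^k\lambda)^{2N+4}$, for $0\leq k<p$. As $\lambda\to\infty$, the result tends to a circulant matrix with eigenvalues $\kappa_0,\dots,\kappa_{p-1}$. This gives the second formula.
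\end{proof}

When $\kappa\neq0$, we apply the adjugate of $H_\tau$ to the constant polynomial $1$ and put
\begin{equation}\label{Qdef}
Q_\tau=\frac{\kappa_{N_Q}}{\kappa}\,\operatorname{adj}(H_\tau)\,1\ \in\ \CC[\Lambda].
\end{equation}
Appendix A shows that the following condition also holds for almost all parameters. We assume it from now on.
\begin{itemize}
\item[(G4)] We have $\kappa\neq0$. For every $\tau\in\Sigma_\cT$, the roots $\{\chi_a^{2p}\}$, $a=1,\dots,N$, of $\Delta_\tau$ are distinct and different from $\pm2$, and $Q=Q_\tau$ satisfies
\begin{equation}\label{Qcond}
Q(q^{1/2})\,Q(iq^{1/2})\neq0,\qquad \big(Q(q^k\chi_a)\big)_{k=0}^{p-1}\neq0\quad\text{for all }a.
\end{equation}
\end{itemize}
Put $\Pi(\lambda)=\prod_{k=0}^{p-1}\sa(q^k\lambda)$, and let $F(Z)$ be the monic polynomial of degree $N$ determined by
\begin{equation}\label{Fdef}
\kappa\,(Z_a^2-4)F(Z_a)=(z_a^{-1}-1)\Pi(\zeta_a)+(z_a-1)\Pi(1/\zeta_a),\qquad a=1,\dots,N.
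\end{equation}
If all $z_a$ were $1$, this would be the function $\prod_a(Z-Z_a)$ used in \cite{MNP2}.

\begin{proposition}\label{prop:F}
A polynomial $\tau\in\cP$ lies in $\Sigma_\cT$ if and only if $\Delta_\tau=\kappa F$. Hence the $\chi_a$ can be chosen independently of $\tau\in\Sigma_\cT$, and $\Sigma_\cT$ consists of the $\tau\in\cP$ with
\begin{equation}\label{untwisted}
\det D_\tau(\chi_a)=0,\qquad a=1,\dots,N.
\end{equation}
\end{proposition}

\begin{proof}
In the expansion of $\det D_\tau(\lambda|z)$, only the two $p$-cycles depend on $z$. Thus
\begin{equation}\label{zdep}
\det D_\tau(\lambda|z)=\det D_\tau(\lambda)-(z^{-1}-1)\Pi(\lambda)-(z-1)\Pi(1/\lambda).
\end{equation}
So \eqref{system} says that $\Delta_\tau-\kappa F$ vanishes at $Z_1,\dots,Z_N$. This polynomial has degree less than $N$, which proves the first claim. Likewise, \eqref{untwisted} says that it vanishes at the $N$ distinct roots of $F$.
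\end{proof}

\begin{theorem}\label{thm:TQ}
For almost all bulk and boundary parameters, a function $\tau$ holomorphic on $\CC^*$ belongs to $\Sigma_\cT$ if and only if there is a monic $Q\in\CC[\Lambda]$ of degree $N_Q=(p-1)N$ that satisfies \eqref{Qcond} and
\begin{equation}\label{TQ}
\tau(\lambda)Q(\lambda)=\sa(\lambda)Q(\lambda/q)+\sa(1/\lambda)Q(q\lambda)+\kappa_{N_Q}(\Lambda^2-X^2)F(Z).
\end{equation}
The polynomial $Q$ is then unique and equals $Q_\tau$.
\end{theorem}

\begin{proof}
Let $\tau\in\Sigma_\cT$. Equation \eqref{TQ} reads $H_\tau Q=\kappa_{N_Q}F$. It is solved by $Q_\tau$, because $H_\tau\operatorname{adj}(H_\tau)=\kappa F$. No $\kappa_m$ vanishes, so $H_\tau$ raises every degree by exactly $N$. The solution is therefore unique, of degree $pN-N$, and monic. It satisfies \eqref{Qcond} by (G4).

Conversely, assume \eqref{TQ} and \eqref{Qcond}. By the proof of Lemma \ref{lem:H}, the right side of \eqref{TQ} is a polynomial $\tau_\infty\Lambda^{pN+2}+\cdots$. As $\tau$ has no poles, it is a polynomial $\tau_\infty\Lambda^{N+2}+\cdots$. Evaluating \eqref{TQ} at $\lambda^2=\pm q$, where $Q\neq0$, shows that $\tau\in\cP$. Evaluating it at the points $q^k\chi_a$ gives a nonzero null vector of $D_\tau(\chi_a)$. So $\tau\in\Sigma_\cT$ by Proposition \ref{prop:F}.
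\end{proof}

\begin{corollary}\label{cor:untwisted}
There are dual bases in which Theorem \ref{thm:main} holds with $(\zeta_a,z_a)$ replaced by $(\chi_a,1)$ throughout.
\end{corollary}

\begin{proof}
After this replacement, \eqref{lagrange} defines a family $\cT'(\lambda)$ on $(\CC^p)^{\otimes N}$. By interpolation, it does not depend on the choice of $\tau\in\cP$. By \eqref{untwisted}, each of the $p^N$ elements of $\Sigma_\cT$ is a joint eigenvalue of $\cT'$, so $\cT'$ is conjugate to $\cT$. The proof of Theorem \ref{thm:main} now applies from \eqref{lagrange} onwards.
\end{proof}

\section{Conclusions}

The generic spectrum of the open Bazhanov--Stroganov chain follows from the kernel relations of Lemma \ref{lem:exchange}, one diagonal limit, and linear algebra. The argument distinguishes two sets of points that are identified in \cite{MNP2}: the zeros $\zeta_a$ of the $B$-operator and the zeros $\chi_a$ of the inhomogeneous term. The derivations of the homogeneous T-Q equation and of the Bethe form of the eigenstates in \cite[Theorem 5.2, Corollary 5.1]{MNP2} use that identification. We make no claim about those two statements.

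\appendix
\section*{Appendices}

\section{Proof of the genericity conditions}

We prove that (G1)--(G4) hold for almost all parameters. Each condition can be written with polynomial equations, negations and quantifiers over $\CC$. By Chevalley's theorem \cite[Section 3.2]{Mar}, the set it defines is constructible, that is, a finite union of Zariski locally closed sets. A constructible subset of an affine space with nonempty Euclidean interior contains a nonempty Zariski open set. It therefore suffices to verify the conditions on one nonempty Euclidean open set.

Replace $(a_n,b_n,c_n,d_n)$ by $\varepsilon(a_n,b_n,c_n,d_n)$ at every site. This multiplies $\gamma_n,\delta_n$ by $\varepsilon^2$ and $\sa$ by $\varepsilon^{2N}$, so the zeros of $\sa$ do not move. Put $\rho_n^2=q\beta_n/\alpha_n$. Choose $\alpha_n,\beta_n$ so that the numbers $\{\rho_n^{2p}\}$ are distinct and different from $\pm2$. Then choose the other parameters so that $\sa(q^k\rho_n^{\pm1})\neq0$ for all $n,k$ when $\varepsilon=1$.

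At $\varepsilon=0$, only the $(1,1)$ entry of each $L_n$ survives. Hence $\cA=\cC=\cD=0$ and
\[
\cB(\lambda)=(-1)^Nb_-(\lambda)A(\lambda)A(1/\lambda)=b_-(\lambda)\prod_{n=1}^N\alpha_n\beta_n\big(\Lambda-\{\rho_n^2v_n^{-2}\}\big).
\]
It follows that $G(t)$ and $G(q^{\pm2}t)$ are nonzero scalars, that $\tau_\infty\neq0$, and that
\[
\bX(\Lambda)=\prod_{n=1}^N\big(\Lambda-\{\rho_n^2v_n^{-2}\}\big),\qquad \cT(\lambda)=\tau_\infty\,\omega(\lambda)\,\bX(\Lambda).
\]
Each $v_n$ has all $p$-th roots of unity as eigenvalues. So $\bX$ has the $p^N$ distinct eigenvalues
\[
x_\h=\prod_{n=1}^N\big(\Lambda-\{q^{2h_n}\rho_n^2\}\big),
\]
and $\cT(\lambda_0)$ has simple spectrum for a suitable $\lambda_0$. For $\tau=\tau_\infty\omega x_\h$, the operator $H_\tau$ is multiplication by $\tau_\infty x_\h$. Therefore
\[
\kappa=\tau_\infty^p,\qquad \Delta_\tau=\kappa\prod_{n=1}^N\big(Z-\{\rho_n^{2p}\}\big),\qquad
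Q_\tau=\prod_{n=1}^N\prod_{\substack{0\leq k<p\\k\neq h_n}}\big(\Lambda-\{q^{2k}\rho_n^2\}\big).
\]
This $Q_\tau$ is nonzero at $\lambda=q^{h_n}\rho_n$. It is also nonzero at $\lambda^2=\pm q$, where $Z=\pm2$.

Thus (G1)--(G4) hold at $\varepsilon=0$, provided we read $\varepsilon^{-2N}\sa$ for $\sa$ in (G2). Joint eigenvalues at nearby parameters are close to those just listed, by compactness of the set of unit vectors. The polynomials $\Delta_\tau$ and $Q_\tau$ depend continuously on $\tau$ and on the parameters. Invertibility, simplicity of the spectrum and the stated inequalities are open conditions. Hence (G1)--(G4) hold for all small $\varepsilon\neq0$ and all parameters near the chosen ones. This is the required open set. \qed

\section{Necessity of the corrections}

\begin{proposition}\label{prop:needed}
For every $N\geq1$ and almost all parameters, the following statements hold.

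\textup{(i)} No $\tau\in\Sigma_\cT$ satisfies $\det D_\tau(\zeta_a)=0$ for all $a$. This remains true if $\sa$ is replaced by $-\sa$ in $D_\tau$.

\textup{(ii)} Theorem \ref{thm:TQ} fails if the first condition in \eqref{Qcond} is dropped.
\end{proposition}

\begin{proof}
By constructibility, it is enough to work near the point of Appendix A, chosen so that also $c_N^p+d_N^p\neq0$. The estimates below are locally uniform in the parameters other than $\varepsilon$.

(i) Since $\det D_\tau$ depends only on $Z$, we may choose the nodes so that $\zeta_a\to\rho_a$ as $\varepsilon\to0$. By \eqref{Bdef}, $\cS(\lambda)$ acts on $\cK(\lambda)$ as $\cS'(\lambda)=q^{-1/2}(\lambda\cA(\lambda)-\cC(\lambda)/t)$. Write $A_n(\lambda)=L_n(\lambda q^{-1/2})_{11}$. This operator is invertible unless $\lambda^{2p}=\rho_n^{2p}$. Expanding $\cU$ in $\varepsilon$ gives $\cC=O(\varepsilon^2)$ and
\[
\cA(1/\lambda)=(-1)^{N+1}b_-(1/\lambda)\prod_{n\leq N}A_n(1/\lambda)\;(L_N)_{21}\prod_{n<N}A_n(\lambda)+O(\varepsilon^2).
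\]
Here $(L_N)_{21}$ is $\varepsilon$ times an invertible operator, because $c_N^p+d_N^p\neq0$. At $\lambda=q^k\rho_N$ all the other factors are invertible. Hence each $\varepsilon^{-1}\cS'(1/\zeta_N^{(k)})$ has an invertible limit.

By the definition of $z_N$, the number $z_N\prod_k\sA(1/\zeta_N^{(k)})$ is an eigenvalue of $\cS'(1/\zeta_N^{(0)})\cdots\cS'(1/\zeta_N^{(p-1)})$. So $z_N\Pi(1/\zeta_N)$ has exact order $\varepsilon^p$. But $\Pi(\zeta_N^{\pm1})$ has exact order $\varepsilon^{2Np}$, so $z_N\to\infty$. For $\tau\in\Sigma_\cT$, equations \eqref{system} and \eqref{zdep} now give
\[
\det D_\tau(\zeta_N)=z_N\Pi(1/\zeta_N)+O(\varepsilon^{2Np})\neq0.
\]
Changing the sign of $\sa$ alters this determinant only by $2\Pi(\zeta_N)+2\Pi(1/\zeta_N)=O(\varepsilon^{2Np})$.

(ii) Near $\varepsilon=0$, the polynomial $F$ is holomorphic in the parameters, since it equals $\Delta_\tau/\kappa$ along any eigenvalue branch. At $\varepsilon=0$, equation \eqref{TQ} reads $\tau Q=\tau_\infty\omega F$, and the right side has simple roots in $\Lambda$. Start from an eigenvalue and its $Q_\tau$, and exchange the root $\Lambda=X$ of $\tau$ with any root of $Q_\tau$. This gives a coprime solution with $\tau(q^{1/2})\neq0$ that satisfies the second condition in \eqref{Qcond}.

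With the leading coefficients fixed, \eqref{TQ} is a system of $pN+2$ equations for the $pN+2$ remaining coefficients of $\tau$ and $Q$. Its Jacobian at this solution is invertible by coprimality, so the solution persists for small $\varepsilon$. There $\tau(q^{1/2})\neq\sa(q^{1/2})$, because $\sa=O(\varepsilon^{2N})$. Hence $\tau\notin\Sigma_\cT$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Che} I.~V. Cherednik, \emph{Factorizing particles on a half-line and root systems}, Theor. Math. Phys. \textbf{61} (1984) 977.

\bibitem{Skl88} E.~K. Sklyanin, \emph{Boundary conditions for integrable quantum systems}, J. Phys. A \textbf{21} (1988) 2375.

\bibitem{BS} V.~V. Bazhanov and Yu.~G. Stroganov, \emph{Chiral Potts model as a descendant of the six-vertex model}, J. Stat. Phys. \textbf{59} (1990) 799.

\bibitem{Skl95} E.~K. Sklyanin, \emph{Separation of variables: new trends}, Prog. Theor. Phys. Suppl. \textbf{118} (1995) 35.

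\bibitem{GIPS} G. von Gehlen, N. Iorgov, S. Pakuliak and V. Shadura, \emph{Baxter--Bazhanov--Stroganov model: separation of variables and Baxter equation}, J. Phys. A \textbf{39} (2006) 7257.

\bibitem{NT} G. Niccoli and J. Teschner, \emph{The sine-Gordon model revisited I}, J. Stat. Mech. (2010) P09014, arXiv:0910.3173.

\bibitem{FKN} S. Faldella, N. Kitanine and G. Niccoli, \emph{Complete spectrum and scalar products for the open spin-1/2 XXZ quantum chains with non-diagonal boundary terms}, J. Stat. Mech. (2014) P01011, arXiv:1307.3960.

\bibitem{Bax} R.~J. Baxter, \emph{Eight-vertex model in lattice statistics and one-dimensional anisotropic Heisenberg chain I}, Ann. Phys. \textbf{76} (1973) 1.

\bibitem{CLSW} J. Cao, H.-Q. Lin, K.-J. Shi and Y. Wang, \emph{Exact solution of XXZ spin chain with unparallel boundary fields}, Nucl. Phys. B \textbf{663} (2003) 487.

\bibitem{MNP1} J.~M. Maillet, G. Niccoli and B. Pezelier, \emph{Transfer matrix spectrum for cyclic representations of the 6-vertex reflection algebra I}, SciPost Phys. \textbf{2} (2017) 009, arXiv:1607.02983.

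\bibitem{MNP2} J.~M. Maillet, G. Niccoli and B. Pezelier, \emph{Transfer matrix spectrum for cyclic representations of the 6-vertex reflection algebra II}, SciPost Phys. \textbf{5} (2018) 026, arXiv:1802.08853.

\bibitem{Xu} X. Xu, K. Hao, T. Yang, J. Cao, W.-L. Yang and K. Shi, \emph{Bethe ansatz solutions of the $\tau_2$-model with arbitrary boundary fields}, arXiv:1608.06209.

\bibitem{MN} J.~M. Maillet and G. Niccoli, \emph{On separation of variables for reflection algebras}, arXiv:1904.00852.

\bibitem{LLB} Y. Li, D.~C. Liu and M.~T. Batchelor, \emph{Exact matching-polynomial solution of the periodic Baxter--Fendley $Z_N$ clock chain}, arXiv:2608.18633.

\bibitem{Tar} V.~O. Tarasov, \emph{Cyclic monodromy matrices for the $R$-matrix of the six-vertex model and the chiral Potts model with fixed spin boundary conditions}, Int. J. Mod. Phys. A \textbf{7}, Suppl. 1B (1992) 963.

\bibitem{Mar} D. Marker, \emph{Model Theory: An Introduction}, Graduate Texts in Mathematics 217, Springer, 2002.

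\end{thebibliography}

\end{document}
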